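\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Pois}{\operatorname{Pois}}

\title{A Short Proof of the Phase Transition\\ for the Adaptive Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernley, M\"orters and Ortgiese established a phase transition, with explicit bounds, for the contact process on an Erd\H{o}s-R\'enyi graph whose vertices resample their edges when they have an infected neighbour. We give a short, self-contained proof of their theorem, which also enlarges both parameter regions. Survival follows from one drift inequality on the finite graph, without any branching approximation. For extinction we count the recoveries of a reversible upper bound. This reduces the hardest estimate of the original proof to an elementary recursion, and raises its constant from $0.21$ to $1/(2\sqrt e)\approx0.303$.
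\end{abstract}

\section{Introduction}

In the contact process of Harris \cite{Har74}, an infected vertex of a graph recovers at rate $1$ and passes the infection along each of its edges at rate $\lambda$. Recovery gives no immunity, so the infection can return to the same vertex many times. On random graphs with unbounded degrees this makes extinction difficult to prove, because a vertex of large degree and its neighbours keep reinfecting one another.\smallskip

For static graphs the difficulty was overcome by Bhamidi, Nam, Nguyen and Sly \cite{BNNS21}, who obtained an extinction phase whenever the degrees have an exponential tail. They suppress certain recoveries in order to set up a recursion on trees. Nam, Nguyen and Sly \cite{NNS22} developed such recursions further, and found the asymptotics of the critical value for large mean degree. For graphs whose vertices resample their edges independently of the infection, Jacob and M\"orters \cite{JM17} proved fast extinction with a supermartingale.\smallskip

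Graphs that react to the infection have been studied through pair approximations, see \cite{GDB06}, and rigorously for infections with permanent immunity (SIR), see for example \cite{JKY19}. Fernley, M\"orters and Ortgiese \cite{FMO25} treated the contact process itself, on a graph of initial mean degree $\beta$ in which a vertex resamples its edges at rate $\kappa$ for as long as it has an infected neighbour. This model is neither monotone nor self-dual. Their main theorem nevertheless gives an explicit region of parameters in which the outbreak from one vertex stays bounded, and another in which it can reach a positive fraction of the graph.\smallskip

The purpose of this article is to prove that theorem by simpler means. Our survival argument is different from theirs. Our extinction argument keeps their decomposition into trees and their reversible upper bound, but needs much less work to draw the conclusion. No result of \cite{FMO25} is assumed. All comparisons refer to the arXiv version of that paper from December 2023, and we do not discuss its second theorem, which concerns the non-adaptive model.

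\section{Main results}

We begin with the model and the two phases, both as in \cite{FMO25}. Fix $\beta,\lambda,\kappa\ge0$ and let $N>\beta$.

\begin{definition}[Adaptive contact process]\label{def:model}
The process $(G_t,\xi_t)_{t\ge0}$ consists of a graph $G_t$ on $[N]=\{1,\dots,N\}$ and a set $\xi_t\subseteq[N]$ of infected vertices. Initially $\xi_0=\{1\}$, and each pair is an edge of $G_0$ independently with probability $\beta/N$. There are three types of \emph{event} at a vertex $v$:
\begin{enumerate}[(i)]
\item if $v$ is infected, it \emph{recovers} at rate $1$;
\item if $v$ is healthy, it \emph{becomes infected} at rate $\lambda$ times its number of infected neighbours;
\item if $v$ has an infected neighbour, it \emph{updates} at rate $\kappa$: its edges are erased, and it is joined to each other vertex independently with probability $\beta/N$.
\end{enumerate}
\end{definition}

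\begin{definition}[The two phases]
Put $I_t=\bigcup_{s\le t}\xi_s$ and $I_\infty^{(N)}=\bigcup_{s\ge0}\xi_s$. The process is \emph{subcritical} if $|I_\infty^{(N)}|/N\to0$ in probability. It is \emph{supercritical} if, for some $\eps>0$,
\[
\liminf_{N\to\infty}\p\big(|I_\infty^{(N)}|>\eps N\big)>0 .
\]
\end{definition}

\begin{theorem}\label{thm:main}
The adaptive contact process has the following properties.
\begin{enumerate}[(a)]
\item The sequence $(|I_\infty^{(N)}|)_N$ is tight, and so the process is subcritical, if
\begin{equation}\label{eq:sub}
\lambda\beta<\frac1{2\sqrt e}\qquad\text{or}\qquad(2\beta-1)\lambda<\kappa .
\end{equation}
\item The process is supercritical if
\begin{equation}\label{eq:super}
\frac{\lambda\beta}{1+2\kappa+\lambda}>\frac{2+2\kappa}{2+3\kappa}.
\end{equation}
\end{enumerate}
\end{theorem}

We check at once that this contains the whole of \cite[Theorem 2.4]{FMO25}, which is the following statement.

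\begin{corollary}[Fernley, M\"orters and Ortgiese]
If $\lambda\beta<0.21$ or $(2\beta-1)\lambda<\kappa$, then $(|I_\infty^{(N)}|)_N$ is tight. The process is supercritical if
\begin{equation}\label{eq:FMO}
\frac{\lambda\beta}{1+2\kappa+\lambda}>
\sqrt{1-\frac{\kappa(\lambda+\kappa)\big(1-e^{-\beta\lambda/(\kappa+\lambda)}\big)}{(1+\kappa)(1+2\kappa+\lambda)}} .
\end{equation}
\end{corollary}

\begin{proof}
The first claim holds as $0.21<1/(2\sqrt e)$. For the second, write $\mu$ for the left side of \eqref{eq:FMO}, and set $\theta=\kappa/(1+\kappa)$ and $x=\lambda\beta/(\lambda+\kappa)\ge\mu$. In terms of the decreasing function $\varphi(x)=(1-e^{-x})/x\le1$, condition \eqref{eq:FMO} reads
\[
1-\mu^2<\theta\mu\,\varphi(x).
\]
In particular $1-\mu^2<\mu$, so $\mu>3/5$, and hence $\varphi(x)\le\varphi(1/2)<4/5<(1+\mu)/2$. Dividing the display by $1+\mu$ gives $1-\mu<\theta\mu/2$, which is \eqref{eq:super}.
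\end{proof}

\section{Overview}

Section~\ref{sec:explore} records the fact on which both parts rest: edges between vertices that have never been infected remain independent. It then introduces the evolving forest of \cite{FMO25}, which we need only for extinction. We pass from the forest to the finite graph by Fatou's lemma, so no coupling has to be constructed.\smallskip

Survival is proved in Section~\ref{sec:super}. The argument in \cite{FMO25} finds an SIR epidemic inside each tree of the forest, and estimates how many of its vertices update while infected and so start new trees. It then transfers this to the finite graph, and finally converts a linear number of explored vertices into a linear number of infected ones. We also exploit updates of infected vertices, but in place of these four steps we follow two numbers on the finite graph. One counts selected edges from infected to never infected vertices, and the other counts selected edges between infected vertices. Such edge counts are familiar from pair approximations \cite{GDB06}. Under \eqref{eq:super} a linear combination of the two has positive drift, and the standard exponential supermartingale of drift analysis (compare \cite{Haj82}) finishes the proof.\smallskip

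Extinction is proved in Section~\ref{sec:sub}. Three ideas there come from \cite{FMO25}: it suffices to show that on average fewer than two vertices of one tree are infected; for large $\kappa$ this follows by percolation; and for small $\lambda\beta$ one can compare with a reversible process on subtrees. To bound the number of vertices visited by that process, \cite{FMO25} introduces a slowed version with a special construction of its clocks. It then uses Cayley's formula, Stirling's formula, local weak convergence and a numerically chosen slowing parameter. All of this can be omitted. Every visited vertex has to recover, and the mean number of recoveries can be read off from the reversible measure. We evaluate it by a tree recursion of the kind used for excursion times in \cite{BNNS21} and for numbers of infections in \cite{NNS22}.

\section{The process seen from the infection}\label{sec:explore}

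\subsection{Exploring the network}

Call a pair of vertices \emph{hidden} at time $t$ if neither vertex is in $I_t$. Let $H_t$ be the graph whose vertices are those of $I_t$ and their neighbours, and whose edges are the edges of $G_t$ that meet $I_t$. We call $(H_t,I_t,\xi_t)$ the \emph{visible state}. It determines the rates of all events. The \emph{history} after $n$ events lists the type and vertex of each of these events, and all visible states so far.

\begin{lemma}\label{lem:hidden}
Given the history after $n$ events, the pairs that are then hidden are edges independently with probability $\beta/N$. This remains true if the type and vertex of the next event are also given.
\end{lemma}

\begin{proof}
The second claim follows from the first, because the rates do not depend on hidden pairs. The first is clear for $n=0$, and we proceed by induction. A recovery or a reinfection does not involve hidden pairs. An update resamples the pairs at one vertex with fresh independent variables. The first infection of a vertex reveals the hidden pairs at that vertex, which are independent of the others. In each case the pairs that stay hidden keep their product law.
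\end{proof}

\subsection{The evolving forest}

\begin{definition}[Tree process and evolving forest]\label{def:forest}
Let $\cT$ be a Galton-Watson tree with $\Pois(\beta)$ offspring and root $o$. Give each oriented edge an infection clock of rate $\lambda$, and each vertex a recovery clock of rate $1$ and an update clock of rate $\kappa$, all independent Poisson processes. The \emph{tree process} is the contact process driven by these clocks and started from $\{o\}$, except that a vertex is deleted if its update clock rings while it has an infected neighbour.

The \emph{evolving forest} starts as one tree process. Each deleted vertex keeps its state and becomes the root of a new independent copy of $\cT$, with new clocks and all other vertices healthy. The same rules apply in the new trees.
\end{definition}

At any stage only finitely many clocks can have an effect, so both processes are constructed event by event, up to a possible explosion time. We define the visible state of the forest just as for the network.

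\begin{lemma}\label{lem:limit}
If almost surely the evolving forest has only finitely many events, then $(|I_\infty^{(N)}|)_N$ is tight.
\end{lemma}

\begin{proof}
In both models, the visible states after successive events, taken up to isomorphism, form a Markov chain on a countable set. For the network this follows from Lemma~\ref{lem:hidden}. Fix a state $(H,I,\xi)$ of the forest, with $k$ vertices. Each event has the same rate in the two models, and recoveries and reinfections have the same effect.

Consider a first infection or an update of a vertex $v$. In the forest, $v$ loses its old edges if it updates. If it is in $I$ after the event, it also gains $\Pois(\beta)$ visible neighbours from outside $H$. In the network, with probability at least $1-k\beta/N$, none of the edges revealed or created at $v$ leads into $H$. The effect is then the same, with $\Bin(N-k,\beta/N)$ in place of $\Pois(\beta)$. So the transition probabilities converge as $N\to\infty$, as does the initial law, and therefore so does the probability of each finite trajectory of the forest.

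Let $T_N$ and $T$ be the total numbers of events in the network and in the forest. Sum over the trajectories that reach $\xi=\emptyset$ within $n$ steps. By Fatou's lemma,
\[
\liminf_{N\to\infty}\p\big(|I_\infty^{(N)}|\le n+1\big)\ge\liminf_{N\to\infty}\p(T_N\le n)\ge\p(T\le n),
\]
and the right side tends to $1$ as $n\to\infty$.
\end{proof}

\section{The two phases}

\subsection{Supercriticality}\label{sec:super}

We work on the finite network, and colour some of its edges red or blue. Each coloured edge is oriented from a \emph{tail} to a \emph{head}. A vertex is \emph{free} if it has never been infected and is not the head of a red edge. Fix $L\in\mathbb N$. When a vertex \emph{recruits}, its edges to free neighbours are coloured red and oriented away from it; if there are more than $L$ such neighbours, only the $L$ with the smallest labels are used. The rules are as follows.
\begin{enumerate}[(i)]
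\item Vertex $1$ recruits at time $0$.
\item When the head of a red edge becomes infected, by any neighbour, the edge turns blue and its head recruits.
\item When a vertex recovers or updates, all edges at it lose their colour.
\item When the head of a blue edge updates, it recruits from its new neighbours after (iii) has been applied.
\end{enumerate}
The colouring is a function of the history. The rules preserve these properties:
\begin{itemize}
\item a red edge has an infected tail and a head that has never been infected;
\item both ends of a blue edge are infected;
\item each vertex is the head of at most one coloured edge, and the tail of at most $L$.
\end{itemize}
In particular, at most $(L+1)|I_t|$ vertices are not free at time $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Condition \eqref{eq:super} says that $\lambda\big(\beta+\frac{\kappa\beta}{2+2\kappa}-1\big)>1+2\kappa$. So we can choose $b\in(0,\beta)$ and $c\in\mathbb R$ such that
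\begin{equation}\label{eq:bc}
\lambda(b+c-1)>1+2\kappa\qquad\text{and}\qquad\kappa b>(2+2\kappa)c .
\end{equation}
Next choose $L$ with $\E[\Pois(\beta)\wedge L]>b$. Then choose $\eps>0$ so small that, for all large $N$,
\[
\E\big[\Bin(m,\beta/N)\wedge L\big]\ge b\qquad\text{whenever }m\ge N-(L+1)\eps N .
\]
Let $X$ and $Y$ be the numbers of red and of blue edges, and put
\[
Z=X+cY .
\]

\emph{Step 1: The drift of $Z$.} Condition on a history at the end of which $\xi\neq\emptyset$ and $|I|\le\eps N$. For each possible next event $a$, let $r_a$ be its rate and $\Delta_a$ the random change in $Z$ that it causes. By Lemma~\ref{lem:hidden} in case (ii), and by the definition of an update in case (iv), a vertex that recruits creates on average at least $b$ red edges.

Heads of red edges become infected at some total rate $R\ge\lambda X$, and each such event adds on average at least $b+c-1$ to $Z$. A red edge loses its colour at rate at most $1+2\kappa$. Each end of a blue edge is infected and has an infected neighbour. Hence a blue edge loses its colour at rate exactly $2+2\kappa$, and rule (iv) is applied at total rate $\kappa Y$. Altogether,
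\begin{equation}\label{eq:drift}
\sum_a r_a\,\E\Delta_a\ \ge\ (b+c-1)R-(1+2\kappa)X+\big(\kappa b-(2+2\kappa)c\big)Y\ \ge\ \eta\,(R+Y)
\end{equation}
for a constant $\eta>0$, by \eqref{eq:bc} and $X\le R/\lambda$.\smallskip

\emph{Step 2: The supermartingale.} One event makes at most $2L+1$ changes of colour, so $|\Delta_a|\le K:=(2L+1)(1+|c|)$. The events that change the colouring have total rate at most
\[
R+(1+2\kappa)X+(2+2\kappa)Y\le C(R+Y)
\]
for a constant $C$. Let $\delta=\min\{1/K,\ \eta/(CK^2)\}$, which does not depend on $N$. As $e^{-x}\le1-x+x^2$ for $|x|\le1$, we get from \eqref{eq:drift} that
\[
\sum_a r_a\,\E\big[e^{-\delta\Delta_a}-1\big]\le\big(-\delta\eta+\delta^2CK^2\big)(R+Y)\le0 .
\]
Thus $e^{-\delta Z}$, observed after each event and stopped as soon as $\xi=\emptyset$ or $|I|>\eps N$, is a nonnegative supermartingale.

The infection dies out almost surely, since the state space is finite and extinction is accessible from every state. On $\{|I_\infty^{(N)}|\le\eps N\}$ we therefore stop with $\xi=\emptyset$, when no edge is coloured and $Z=0$. Optional stopping gives
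\[
\p\big(|I_\infty^{(N)}|\le\eps N\big)\le\E\, e^{-\delta Z_0}.
\]
Here $Z_0$ is the minimum of $L$ and the initial degree of vertex $1$, so $\p(Z_0\ge1)\to1-e^{-\beta}$. We conclude that
\[
\liminf_{N\to\infty}\p\big(|I_\infty^{(N)}|>\eps N\big)\ge(1-e^{-\delta})(1-e^{-\beta})>0 .\qedhere
\]
\end{proof}

\subsection{Subcriticality}\label{sec:sub}

There is nothing to prove if $\lambda=0$, so let $\lambda>0$. Write $J$ for the set of vertices that are ever infected in the tree process of Definition~\ref{def:forest}. We show that either condition in \eqref{eq:sub} gives $\E|J|<2$.

\begin{lemma}\label{lem:fast}
If $(2\beta-1)\lambda<\kappa$, then $\E|J|<2$.
\end{lemma}

\begin{proof}
Condition on $\cT$, and let $y$ be a child of $x$. No descendant of $y$ can be infected before $y$ is. So, until $y$ is first infected or deleted, these two events have rates $\lambda$ and $\kappa$ while $x$ is present and infected, and rate $0$ otherwise. It follows that
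\[
\p(y\in J\mid\cT)\le\frac{\lambda}{\lambda+\kappa}\,\p(x\in J\mid\cT).
\]
Generation $n$ has mean size $\beta^n$, so $\E|J|\le\sum_{n\ge0}\big(\frac{\lambda\beta}{\lambda+\kappa}\big)^n$. By assumption the ratio of this series is less than $1/2$.
\end{proof}

\begin{lemma}\label{lem:slow}
If $q:=\sqrt e\,\lambda\beta<1/2$, then $\E|J|\le1/(1-q)<2$.
\end{lemma}

\begin{proof}
Let $\cT_h$ consist of generations $0,\dots,h$ of $\cT$. By a \emph{subtree} we mean a connected set $S\subseteq\cT_h$ containing $o$. Its \emph{leaves} are its vertices with no child in $S$, and $\ell(S)$ is their number. Thus $\ell(\{o\})=1$.\smallskip

\emph{Step 1: Comparison.} Define $(S_t)_{t\ge0}$ from the clocks of the tree process, with $S_0=\{o\}$. When the infection clock from a vertex of $S_t$ to a child in $\cT_h\setminus S_t$ rings, add the child. When the recovery clock of a leaf of $S_t$ rings, remove the leaf. Ignore all other rings. Then $S_t$ is a subtree until it is absorbed in $\emptyset$. Let $J_h=\bigcup_tS_t$.

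If $y\in J$, tracing its infection backwards gives vertices $o=x_0,\dots,x_k=y$ and times $0=t_0<\dots<t_k$ such that the infection clock of $(x_{i-1},x_i)$ rings at $t_i$, and the recovery clock of $x_{i-1}$ is silent on $[t_{i-1},t_i]$. For $h\ge k$ we have $x_i\in S_{t_i}$ by induction on $i$. Indeed, $x_{i-1}$ stays in the subtree until time $t_i$, and $x_i$ is either its parent, which is present already, or a child, which is added if absent. So $y\in J_h$ for all large $h$, and Fatou's lemma gives $\E|J|\le\liminf_h\E|J_h|$.\smallskip

\emph{Step 2: Counting recoveries.} Condition on $\cT$, and add a transition from $\emptyset$ to $\{o\}$ at rate $1$. The resulting chain is finite and irreducible, and it satisfies detailed balance for the weights
\[
w(\emptyset)=1,\qquad w(S)=\lambda^{|S|-1}.
\]
During one cycle from $\emptyset$ back to $\emptyset$, each state is entered as often as it is left. The mean occupation times of the cycle therefore form an invariant measure. This measure gives mass $1$ to $\emptyset$, so it equals $w$. In other words, $(S_t)$ spends mean time $\lambda^{|S|-1}$ in the subtree $S$ before absorption. In that state removals occur at rate $\ell(S)$, and each vertex of $J_h$ is removed at least once. Hence, summing over subtrees,
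\[
\E\big[\,|J_h|\ \big|\ \cT\,\big]\le V_h:=\sum_S\ell(S)\,\lambda^{|S|-1}.
\]

\emph{Step 3: Averaging over the tree.} Put also $U_h=\sum_S\lambda^{|S|-1}$. A subtree of $\cT_{h+1}$ is specified by choosing, for each of the $D\sim\Pois(\beta)$ children of $o$, either nothing or a subtree rooted at that child. Therefore
\[
U_{h+1}=\prod_{i=1}^D\big(1+\lambda U_h^{(i)}\big),\qquad
V_{h+1}=1+\sum_{i=1}^D\lambda V_h^{(i)}\prod_{j\ne i}\big(1+\lambda U_h^{(j)}\big),
\]
where the pairs $(U_h^{(i)},V_h^{(i)})$ are independent copies of $(U_h,V_h)$, independent of $D$. Since $\E[s^D]=e^{\beta(s-1)}$ and $\E[Ds^{D-1}]=\beta e^{\beta(s-1)}$, the means $u_h=\E U_h$ and $v_h=\E V_h$ satisfy
\[
u_{h+1}=e^{\lambda\beta u_h},\qquad v_{h+1}=1+\lambda\beta\,u_{h+1}v_h,\qquad u_0=v_0=1 .
\]
If $u_h\le\sqrt e$, then $u_{h+1}\le e^q\le\sqrt e$, so this bound holds for all $h$. Thus $v_{h+1}\le1+qv_h$, and $v_h\le1/(1-q)$ for all $h$. Steps 1 and 2 now give the claim.
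\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemmas~\ref{lem:fast} and~\ref{lem:slow} we have $\E|J|<2$. In particular $J$ is almost surely finite. So only finitely many clocks ever have an effect, and the tree process does not explode. Almost surely, for each of the countably many finite sets $A\subseteq\cT$, there is a unit time interval in which all recovery clocks in $A$ ring and no infection clock out of $A$ rings. Taking $A=J$ shows that the tree process dies out after finitely many events.

Let $M$ be the number of vertices that are deleted while infected. If $M\ge1$, the last of them has an infected neighbour at the moment of its deletion. This neighbour belongs to $J$ and is not counted in $M$. Hence $M\le|J|-1$ in all cases, and $\E M<1$.

In the evolving forest, nothing happens in a tree created with a healthy root. The trees created with an infected root carry independent copies of the tree process, so they form a Galton-Watson process with offspring distributed as $M$. As $\E M<1$, there are almost surely finitely many of them. The forest thus has finitely many events, and Lemma~\ref{lem:limit} completes the proof.
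\end{proof}

\end{document}
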